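\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Del}{\mathrm{Del}}
\newcommand{\Arr}{\mathrm{Arr}}
\newcommand{\In}{\mathrm{in}}
\newcommand{\On}{\mathrm{on}}
\newcommand{\depth}{\mathrm{depth}}
\newcommand{\plog}{\log^{O(1)} n}
\newcommand{\topic}[1]{\medskip\noindent\emph{#1.}}

\title{Computing a Higher-order Delaunay Mosaic\\ in Time Almost Linear in Its Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an algorithm for the order-$k$ Delaunay mosaic of $n\ge 2k$ points in general position in $\R^d$ that does not construct all the mosaics of lower order. It calls an algorithm for first-order mosaics once, on a subset of the points, and otherwise takes expected time $s_k\,n^{o(1)}$, in which $s_k$ is the size of the requested mosaic and $d$ is fixed. With published first-order algorithms, this is the total running time if $d\le 4$, or the points have polynomial spread, or $k\ge n^{1/(d+1)}$. The analysis rests on an inequality that bounds a band of levels in a hyperplane arrangement in terms of a single level. We also construct the first $k$ mosaics from the first one in deterministic time $O(\log n)$ per cell, and we obtain almost linear time for the middle orders of arbitrarily weighted points.
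\end{abstract}

\section{Introduction}
\label{sec:intro}

The order-$k$ Voronoi tessellation of a set $A$ of $n$ points in $\R^d$ groups the points of space by their $k$ nearest neighbors in $A$. The dual cell complex is the order-$k$ Delaunay mosaic, $\Del_k(A)$. These structures go back to work of Shamos and Hoey \cite{SH75} on proximity search, and they are used in topological data analysis to represent the region covered by $k$ or more balls \cite{EO18}. Throughout this paper, $d\ge2$ is fixed, the points are in general position, and $s_k$ is the number of $d$-cells of $\Del_k(A)$.

For $d=2$, we always have $s_k=\Theta(k(n-k))$ \cite{Lee82}. In higher dimensions, the size depends on the input. A Poisson process has about $k^{d-1}$ cells per point \cite{EN19}, while already $s_1$ can be of order $n^{\lceil d/2\rceil}$. One therefore wants an algorithm whose running time is close to $s_k$.

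Most algorithms for $d\ge3$ construct all of the first $k$ mosaics, whose total size is $s=s_1+\dots+s_k$. Mulmuley \cite{Mul90} does this in time $O(s\log n+k^dn^2)$, and the incremental algorithms in \cite{AdBMS98,Mul91} match the worst-case value of $s$. Edelsbrunner and Osang \cite{EO20} prove that the vertices of each mosaic can be read off the mosaics of lower order. Their algorithm calls a black box for weighted first-order mosaics $k$ times, once for each of these vertex sets, and spends additional time $O(k)$ per cell. Any algorithm of this kind takes time $\Omega(nk^d)$, even if $s_k$ is only of order $nk^{d-1}$; see Lemma~\ref{lem:shallow}. Alternatively, a single mosaic can be traced by dynamic ray shooting, as done by Agarwal and Matou\v{s}ek \cite{AM95} and by Chan \cite{Cha96}. The resulting bounds are at least $n^{1-2/(\lceil d/2\rceil+1)}$ per cell, which is $n^{1/3}$ in $\R^3$. To our knowledge, time close to $s_k$ for general $k$ has been achieved only in the plane, where Chan, Cheng, and Zheng \cite{CCZ24} have an optimal algorithm.

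In this paper, we show that a single order is, in every dimension, hardly more difficult than the first. For $k\le n/2$, we compute $\Del_k(A)$ with \emph{one} call to an algorithm for \emph{unweighted} first-order mosaics and additional expected time $\beta(n,k)\,s_k$ (Theorem~\ref{thm:main}). Here and below, $\beta(n,k)$ stands for a factor of the form
\begin{equation}
  \beta(n,k)=2^{O(\sqrt{\log k\,\log\log n})}\,\plog=n^{o(1)} .
  \label{eqn:beta}
\end{equation}
The call is made on a subset of $A$ whose mosaic has expected size $O(s_k\log n)$. Substituting published first-order algorithms, we get total expected time $s_k\,n^{o(1)}$ for all inputs in $\R^3$ and $\R^4$. The same holds in every dimension if the spread is at most $2^{n^{o(1)}}$ or if $k\ge n^{1/(d+1)}$ (Corollary~\ref{cor:total}). If all of the first $k$ mosaics are wanted, we get them from $\Del_1(A)$ in deterministic time $O(s\log n)$ (Theorem~\ref{thm:all}). For points with arbitrary weights, which the algorithm in \cite{EO20} does not handle, we get expected time $s_k\,n^{o(1)}$ whenever $\min\{k,n-k\}=n^{1-o(1)}$ (Theorem~\ref{thm:weighted}).

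Two combinatorial results make this possible. The first strengthens the theorem of Edelsbrunner and Osang. It implies that a chamber of the underlying hyperplane arrangement can be completed from its upper boundary by Seidel's shelling method \cite{Sei86}, without solving linear programs. For chambers at depth~$1$, this is Devillers' algorithm for deleting a point from a Delaunay triangulation \cite{Dev02}. The second says that the $t$ levels preceding a given level have at most $t\,n^{o(1)}$ times as many vertices as that level. Its proof uses the sampling technique of Clarkson and Shor \cite{CS89} and the induction on popular faces of Aronov, Pellegrini, and Sharir \cite{APS93}. Our algorithm approaches level $k$ in steps of decreasing length, using larger and larger random samples. Refining a coarse arrangement near a level is a known strategy, analyzed for the worst case in \cite{AdBMS98,CCZ24,Ram99} and in terms of the output for planar arrangements in \cite{HP00}.

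Section~\ref{sec:def} introduces the arrangement and its samples, and Section~\ref{sec:comb} proves the two combinatorial results. Section~\ref{sec:alg} gives the algorithms for unweighted points, and Section~\ref{sec:weights} treats weights. Section~\ref{sec:disc} lists what remains open.

\section{Definitions}
\label{sec:def}

Write $D=d+1$. Implied constants may depend on $d$, we assume that $n$ exceeds a suitable constant, and we compute on a real RAM. We call the points of $A$ \emph{sites}. Each site $a$ has a real weight $w_a$, and $A$ is \emph{unweighted} if all weights are zero.

\topic{The arrangement}
The $k$ sites nearest to $\xi\in\R^d$ are those with the $k$ largest values of $f_a(\xi)=2\langle\xi,a\rangle-\|a\|^2+w_a$. We study the graphs of these functions in $\R^D$, and we add points at infinity so that every edge has two endpoints. A \emph{point} is thus a non-zero vector $x=(\xi,z,\eta)\in\R^d\times\R\times\R$ with $\eta\ge0$, up to positive scaling. It is \emph{finite} if $\eta>0$, and we identify $(\xi,z,1)$ with $(\xi,z)\in\R^D$. Define
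\[
  g_a(x)=z-2\langle\xi,a\rangle+(\|a\|^2-w_a)\,\eta \quad(a\in A),
  \qquad g_\infty(x)=\eta .
\]
For $R\subseteq A$, write $R^+=R\cup\{\infty\}$, and for $a\in A^+$, let $H_a$ be the hyperplane $g_a=0$. \emph{General position} means that any $D+1$ of these linear functions are independent. For unweighted sites, this says that no $d+1$ lie on a hyperplane and no $d+2$ lie on a sphere. We set
\[
  \In(x)=\{a\in A\mid g_a(x)<0\},\qquad
  \On(x)=\{a\in A^+\mid g_a(x)=0\},
\]
so that $\#\On(x)\le D$. The \emph{depth} of $x$ is $\#\In(x)$, the number of hyperplanes above $x$. The \emph{distance} between two points is the size of the symmetric difference, $\delta(x,y)=\#(\In(x)\mathbin\triangle\In(y))$. It satisfies the triangle inequality and is at least the difference between the depths.

The hyperplanes $H_a$ with $a\in R^+$ form the arrangement $\Arr(R)$. Its \emph{chambers} are the non-empty sets
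\[
  \gamma_Q=\{x\mid g_q(x)\le0\text{ for }q\in Q,\ \ g_b(x)\ge0\text{ for }b\in R^+\setminus Q\},
  \qquad Q\subseteq R .
\]
Depth and distance always refer to all of $A$, also when we work in $\Arr(R)$. If $\#R\ge D$, then every chamber is a simple $D$-polytope, namely a cross-section of a pointed cone. Each of its vertices at infinity is adjacent to a finite vertex, so its total number of faces is proportional to its number of finite vertices. The \emph{roof} of $\gamma_Q$ is the union of its facets in hyperplanes $H_q$ with $q\in Q$. The vertices not on the roof are \emph{floor vertices}. Every vertex $v$ of $\Arr(R)$ is a floor vertex of exactly one chamber, the one with $Q=\In(v)\cap R$.

A \emph{line} of $\Arr(R)$ is the finite part of the intersection of $d$ hyperplanes of sites in $R$. Consecutive edges on a line of $\Arr(A)$ differ in depth by one, and the vertex between them has the smaller of the two depths. This gives the \emph{crossing property}: a segment of a line that contains a point of depth at most $j$ and a point of depth greater than $j$ also contains a vertex of $\Arr(A)$ of depth $j$.

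\topic{The mosaics}
We use the following standard description; see \cite{Aur90,EO18,EO20,ES86}.

\begin{proposition}[Duality]
\label{prop:dual}
For $1\le k\le n-1$, the mosaic $\Del_k(A)$ is a polytopal subdivision of a convex $d$-polytope. Its $d$-cells correspond to the finite vertices $v$ of $\Arr(A)$ with depth in $[k-d,k-1]$. The cell of $v$ is the convex hull of the averages of the $k$-element sets $Q$ with $\In(v)\subseteq Q\subseteq\In(v)\cup\On(v)$. In the same way, and preserving incidences, the $(d-1)$-cells correspond to the edges not at infinity with depth in $[k-d+1,k-1]$.
\end{proposition}

Let $e_j$ be the number of finite vertices of $\Arr(A)$ of depth $j$, and write $e_{\le j}=e_0+\dots+e_j$. Then $s_k=e_{k-d}+\dots+e_{k-1}$, and the mosaic has $\Theta(s_k)$ cells of all dimensions. By computing the mosaic we mean producing its face lattice and the coordinates of its vertices. Given the vertices and edges in Proposition~\ref{prop:dual}, this takes time $O(n+s_k)$: we glue the $d$-cells along their facets and update the sum of the sites in $\In(v)$ as we move from cell to cell.

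\topic{Samples}
For $t\ge1$, a \emph{$t$-sample} is a random set $R\subseteq A$ that contains each site independently with probability $1/t$. Given a parameter $\rho$, we call it \emph{good} if every set $X=\In(y)\setminus\In(x)$ satisfies
\begin{align}
  \#(X\cap R)\le D\ &\Longrightarrow\ \#X\le\rho t/2, \label{eqn:good1}\\
  \#(X\cap R)\ &\le\ 2\,\#X/t+\rho . \label{eqn:good2}
\end{align}

\begin{lemma}
\label{lem:sample}
For every constant $c$, there is an integer $\rho=O(\log n)$, $\rho\ge4D$, such that a $t$-sample is good with probability at least $1-n^{-c}$. A good $t$-sample $R$ has the following properties.
\begin{enumerate}
\item[(a)] If $P\subseteq Q\subseteq R$, $y\in\gamma_P$, and $x\in\gamma_Q$, then $\depth(y)\le\depth(x)+\rho t/2$. In particular, the depth is at most $\rho t/2$ on $\gamma_\emptyset$ and at least $n-\rho t/2$ on $\gamma_R$.
\item[(b)] Any two points of one chamber of $\Arr(R)$ have distance at most $\rho t$.
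\item[(c)] If $\rho t\le n$, then $\#R>D$.
\end{enumerate}
\end{lemma}
\begin{proof}
There are $O(n^{2D})$ sets $X$. For each, $Y=\#(X\cap R)$ is binomial with mean $\mu=\#X/t$. If $\mu>\rho/2$, then $\Pr[Y\le D]\le e^{-\rho/16}$ by Chernoff's bound. Furthermore, $\Ex[2^Y]\le e^\mu$ gives $\Pr[Y>2\mu+\rho]\le2^{-\rho}$. The union bound proves the first claim. In (a), every site of $R$ in $\In(y)\setminus\In(x)$ belongs to $Q$ and hence to $\On(x)$, so \eqref{eqn:good1} applies. Using this in both directions with $P=Q$ gives (b). For (c), apply \eqref{eqn:good1} to $X=A$.
\end{proof}

All counts and running times considered below are at most $n^{O(1)}$, with an exponent that depends only on $d$. We fix $c$, and thus $\rho$, such that the samples that are not good contribute $O(1)$ to each expectation.

\section{Combinatorial Properties}
\label{sec:comb}

We first study one chamber, and then we compare the numbers of vertices at different depths.

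\subsection{Roofs}

In this subsection, $A$ is unweighted, $R\subseteq A$ has at least $D$ sites, and $\gamma=\gamma_Q$ is a chamber of $\Arr(R)$ with $\emptyset\ne Q\ne R$. We use the absence of weights only through the vectors $x_b=(b,\|b\|^2,1)$, for $b\in A$, and $x_\infty=(0,1,0)$. Since $g_a(x_b)=\|a-b\|^2$ for $a,b\in A$, they satisfy
\begin{equation}
  g_b(x_b)=0\quad\text{and}\quad g_a(x_b)>0
  \qquad\text{for all distinct }a,b\in A^+ .
  \label{eqn:tangent}
\end{equation}

\begin{lemma}
\label{lem:roof}
The vertices and edges on the roof of $\gamma$ form a non-empty connected graph. For every $b\in A^+\setminus Q$, if $H_b$ meets $\gamma$, then it meets the roof.
\end{lemma}
\begin{proof}
Let $b\in A^+\setminus Q$. For $x\in\gamma$, set $\pi(x)=x+\tau x_b$, with $\tau=\min_{q\in Q}\bigl(-g_q(x)/g_q(x_b)\bigr)\ge0$. By \eqref{eqn:tangent}, $\pi(x)$ satisfies all inequalities that define $\gamma$, with equality for some $q\in Q$. It is non-zero, because $R^+\setminus Q$ contains some $a\ne b$, and $g_a(\pi(x))>0$ if $\tau>0$. Hence $\pi$ maps $\gamma$ continuously to the roof, and it fixes the roof. It follows that the roof is connected, and so is its graph. Finally, $\pi$ maps $\gamma\cap H_b$ into $H_b$.
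\end{proof}

For $R=A$, the lemma implies the fact behind the main theorem of \cite{EO20}, namely that a chamber of depth $2$ or more has at least two facets in its roof. Indeed, if $H_b$ contributes one such facet to $\gamma_{Q\cup\{b\}}$, then this facet meets the roof of $\gamma_Q$, and there we find a second one. To construct a chamber efficiently, we need more: one linear function that leads from every floor vertex to the roof within every facet.

Suppose $\gamma$ has a floor vertex. We can then choose $q\in Q$ and a set $B\subseteq R^+\setminus Q$ of size $D$. Write $g_B=\sum_{b\in B}g_b$. The function $g_B-g_q$ is positive on $\gamma$, as it is the sum of $D+1$ independent functions that are non-negative there. We realize $\gamma$ as a polytope in the affine space $g_B-g_q=1$, in which we call $-g_q$ the \emph{height}.

\begin{theorem}
\label{thm:two}
For every choice of $q$ and $B$, every floor vertex of $\gamma$ has at least two neighbors in $\gamma$ of smaller height.
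\end{theorem}
\begin{proof}
Let $v$ be a floor vertex and $b\in\On(v)$. The inequalities for the sites in $Q$ are strict at $v$, so $x=v+\varepsilon x_b$ lies in the facet $\gamma\cap H_b$ for small $\varepsilon>0$. After scaling, its height is
\[
  \Bigl(1+\frac{g_B(x)}{-g_q(x)}\Bigr)^{-1}.
\]
By \eqref{eqn:tangent}, we have $g_B(x)>g_B(v)\ge0$ and $0<-g_q(x)<-g_q(v)$. Hence $v$ does not minimize the height on this facet, and the height decreases along one of the facet's edges at $v$. This holds for every $b\in\On(v)$. Since no edge lies in all $D$ facets at $v$, there are at least two such edges.
\end{proof}

\subsection{Shallow Vertices}

For the rest of this section, the weights are arbitrary unless stated otherwise, and we consider only finite points.

\begin{lemma}
\label{lem:shallow}
Let $0\le 2j<n-d$. Then $e_{\le j}=O((j+1)\,e_j)$ and $e_j=\Omega((j+1)^d)$. If $A$ is unweighted, then $e_j=\Omega(n(j+1)^{d-1})$.
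\end{lemma}
\begin{proof}
Call a line of $\Arr(A)$ \emph{shallow} if it has a point of depth at most $j$. The depths at the two ends of a line add up to $n-d$, so one of them exceeds $j$. By the crossing property, every shallow line contains a vertex of depth $j$, so there are at most $De_j$ shallow lines.

Consider a plane that is the intersection of $d-1$ hyperplanes and contains $m$ shallow lines. Select each of them independently with probability $p=1/(j+2)$. The points of the plane with $g_a\ge0$ for the sites of all selected lines form a convex polygon, possibly empty or unbounded, whose expected number of vertices is at most $pm$. A vertex of depth at most $j$ in this plane is a vertex of the polygon with probability at least $p^2(1-p)^j\ge p^2/3$. The plane therefore contains at most $3(j+2)m$ such vertices. Each line lies in $d$ planes, and summing over the planes gives the first claim.

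For the lower bounds, set $m=\lfloor j/D\rfloor+1\le n-d$. Take an intersection of at most $d$ hyperplanes that has a point of depth at most $\ell$. After a small move within the intersection, we may assume that this point lies on no other hyperplane. A generic straight line through it within the intersection crosses all other hyperplanes, and the $m$ nearest crossings have depth at most $\ell+m-1$. So we can add a hyperplane to the intersection in $m$ ways while increasing the minimum depth by at most $m-1$. Starting with all of $\R^D$, we get $e_{\le j}\ge m^D/D!$. If $A$ is unweighted, then each of the $n$ hyperplanes has a point of depth $0$, and starting with these we get $e_{\le j}\ge nm^d/D!$. Now apply the first claim.
\end{proof}

The second count is the packing argument familiar from spanning trees with low crossing number \cite{CW89}. For unweighted sites and $k\le n/2$, the lemma gives $s_k=\Omega(nk^{d-1})$. Summing over the orders yields the bound $\Omega(nk^d)$ for the first $k$ mosaics, which \cite{EO20} records as a conjecture from \cite{Mul90}.

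\subsection{Bands}

Lemma~\ref{lem:shallow} says that the depths from $0$ to $j$ have $O(e_j)$ vertices on average. We need the same for narrow bands of depths next to $j$. We will cover such a band by few balls with respect to $\delta$, bound the number of vertices in these balls in terms of a wider band, and iterate. Fix $1\le j\le n/2$.

\begin{lemma}
\label{lem:marks}
Let $t\ge1$ be an integer with $\rho t<j$. There is a set $M$ of at most $2De_j/t^d$ points, each of depth $j$ and on no hyperplane, such that every point with depth in $[j-t,j+t]$ is at distance at most $4\rho t$ from a point of $M$.
\end{lemma}
\begin{proof}
For a $t$-sample $R$, the expected number of depth-$j$ vertices of $\Arr(A)$ on lines of $\Arr(R)$ is at most $De_j/t^d$. By Markov's inequality, there is a good $R$ with at most twice this many. Moving a point slightly upward and then perturbing it does not change its set $\In$. We obtain $M$ by doing this to these vertices.

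Let $x$ have depth in $[j-t,j+t]$. By the same move, we may assume that the vertical line through $x$ crosses the hyperplanes one at a time. On it, choose points $y^-$ and $y^+$ of depths $j-\rho t$ and $j+\rho t+1$, on no hyperplane. Consider the chambers of $\Arr(R)$ that meet the segment $y^-y^+$. They are pointed polyhedra because $\#R>D$, so the finite vertices and bounded edges of each form a connected graph. Consecutive chambers share a facet and hence a finite vertex, so the union of these graphs is connected.

By Lemma~\ref{lem:sample}(b), the vertices of the first chamber have depth at most $j$, and those of the last chamber have depth greater than $j$. By the crossing property, some edge in the union contains a depth-$j$ vertex $v$ of $\Arr(A)$. This vertex shares a chamber with a point $y$ of the segment. Along a vertical line, distance equals difference in depth, so $\delta(x,v)\le\delta(x,y)+\delta(y,v)\le(t+\rho t+1)+\rho t\le4\rho t$.
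\end{proof}

Let $L$ be either the set of points of depth at most $j$ or all of $\R^D$; we treat both cases together. Let $M$ be a finite set of points on no hyperplane, and call a chamber of $\Arr(R)$ \emph{marked} if it contains a point of $M$. The chambers around a vertex or an edge of $\Arr(R)$ are obtained by choosing a side of each hyperplane through it. An \emph{$i$-fan} is a family of $2^i$ of these chambers, obtained by fixing the sides of all but $i$ of the hyperplanes. Let $V_i(R)$ count the pairs consisting of a vertex in $L$ and an $i$-fan of marked chambers around it. Let $E_i(R)$ count the pairs consisting of a closed edge that meets $L$ and an $i$-fan of marked chambers around it. For a $(1/p)$-sample $R$, put
\[
  F_i(p)=p^{-d}\,\Ex[E_i(R)],\qquad 0\le i\le d .
\]
The following adapts the induction of \cite{APS93}. The new point is that the effect of clipping to $L$ is paid for by the vertices of depth $j$.

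\begin{lemma}
\label{lem:fans}
We have $V_0(R)\le2E_0(R)$, and for $0<p_0\le p_1\le1$,
\[
  F_0(p_1)=O\Bigl(\bigl(1+\ln\tfrac{p_1}{p_0}\bigr)^{D}
  \bigl(\max_{i}F_i(p_0)+p_0^{-d}\,\#M+e_j\bigr)\Bigr).
\]
\end{lemma}
\begin{proof}
For $i\le d$, an $i$-fan around a vertex fixes a side of some hyperplane. It is therefore also an $i$-fan around the edge that leaves this hyperplane to that side. An edge has at most two endpoints, so $V_i\le2E_i$. Next, fix a generic linear function on $\R^D$. Every vertex is its minimum on one of the $2^D$ chambers around the vertex, so $V_D\le\#M$. Setting $F_D(p)=p^{-d}\,\#M$, we thus have $\Ex[V_i]\le2p^dF_i(p)$ for $0\le i\le D$.

Let $i\le d$ and $a\in R$. A pair counted by $E_i(R)$ whose edge does not lie in $H_a$ determines a pair counted by $E_i(R\setminus\{a\})$, because edges and chambers only grow when we remove $H_a$. At most two pairs have the same image. If there are two, their edges meet at a vertex $v\in H_a$, and their fans together form an $(i+1)$-fan of marked chambers around $v$. We count these coincidences over all $a\in R$.

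Those with $v\in L$ number at most $(i+1)V_{i+1}(R)$, since $a$ is one of the $i+1$ sites whose side is not fixed. If $v\notin L$, then both edges have points inside and outside $L$, so each contains a depth-$j$ vertex of $\Arr(A)$. Every edge takes part in $O(1)$ coincidences. Those with $v\notin L$ thus number $O(Z(R))$, in which $Z(R)$ counts the incidences between depth-$j$ vertices of $\Arr(A)$ and lines of $\Arr(R)$. As every edge lies in $d$ hyperplanes, we get
\[
  \sum_{a\in R}\bigl(E_i(R)-E_i(R\setminus\{a\})\bigr)
  \le d\,E_i(R)+O\bigl(V_{i+1}(R)+Z(R)\bigr).
\]
The expectation of the left-hand side is $p\frac{\mathrm d}{\mathrm dp}\Ex[E_i]$, as we see by differentiating with respect to the probability of each site in turn. Also, $\Ex[Z]=De_jp^d$. Dividing by $p^d$ gives
\[
  p\,F_i'(p)\le O\bigl(F_{i+1}(p)+e_j\bigr),\qquad 0\le i\le d .
\]
For $p\ge p_0$ we have $F_D(p)\le p_0^{-d}\,\#M$. The claim follows by integrating from $p_0$, successively for $i=d,d-1,\dots,0$.
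\end{proof}

We can now prove the inequality on which our running times depend.

\begin{theorem}
\label{thm:band}
For arbitrary weights and integers $1\le t\le j\le n/2$,
\begin{align}
  e_{j-t}+\dots+e_{j}&\le\beta(n,j)\,t\,e_j
     &&\text{if }2j<n-d, \label{eqn:onesided}\\
  e_{j-t}+\dots+e_{j+t}&\le\beta(n,j)\,t\,\bigl(e_j+e_{\le2j}/j\bigr). \label{eqn:twosided}
\end{align}
\end{theorem}
\begin{proof}
Let $W(t)$ be the number of vertices of $\Arr(A)$ in $L$ with depth in $[j-t,j+t]$, and set $w(t)=W(t)/t$. Let $u=2^{1+\lfloor\sqrt{\log j\log\log n}\rfloor}$, $r=4\rho t$, and $T=\rho ur$. Suppose first that $T\le j$. Take $M$ from Lemma~\ref{lem:marks}; it is non-empty, so $e_j\ge1$. We apply Lemma~\ref{lem:fans} with $p_1=1/r$ and $p_0=1/(ur)$.

Every vertex $v$ counted by $W(t)$ has a point $y\in M$ at distance at most $r$. With probability at least $p_1^D(1-p_1)^r\ge p_1^D/4$, an $r$-sample contains $\On(v)$ and no other site of $\In(v)\mathbin\triangle\In(y)$. In this event, $v$ is a vertex of the chamber that contains $y$. Hence $p_1^DW(t)/4\le\Ex[V_0]\le2p_1^dF_0(p_1)$, that is,
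\begin{equation}
  w(t)\le32\rho\,F_0(p_1).
  \label{eqn:fine}
\end{equation}

Now let $R$ be a good $ur$-sample. By Lemma~\ref{lem:sample}, the points of all marked chambers have depth in $[j-T,j+T]$, and $\#R>D$, so every edge has a finite endpoint. For an edge counted by $E_i(R)$, either this endpoint is in $L$ and is counted by $W(T)$, or the edge contains a depth-$j$ vertex of $\Arr(A)$. The expected number of vertices counted by $W(T)$ that belong to the arrangement of a $ur$-sample is $p_0^DW(T)$, and $\Ex[Z]=De_jp_0^d$. Therefore
\begin{equation}
  F_i(p_0)=O\bigl(p_0W(T)+e_j\bigr)=O\bigl(\rho\,w(T)+e_j\bigr).
  \label{eqn:coarse}
\end{equation}
Finally, $p_0^{-d}\,\#M=O((\rho u)^de_j)$. Combining this with \eqref{eqn:fine}, \eqref{eqn:coarse}, and Lemma~\ref{lem:fans}, we get
\begin{equation}
  w(t)\le\Lambda\,\bigl(w(T)+u^de_j\bigr),\qquad\text{with }1\le\Lambda=\plog .
  \label{eqn:rec}
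\end{equation}

If instead $t\le j<T$, then $w(t)\le W(j)/t\le4\rho^2u\,w(j)$. Since $T\ge ut$, we reach this case after $N\le\log j/\log u\le\sqrt{\log j/\log\log n}$ applications of \eqref{eqn:rec}. Thus
\[
  w(t)\le\Lambda^N\bigl(Nu^de_j+4\rho^2u\,w(j)\bigr)\le\beta(n,j)\,\bigl(e_j+w(j)\bigr).
\]
If $L=\R^D$, then $w(j)=e_{\le2j}/j$, which gives \eqref{eqn:twosided}. In the other case, $w(j)=e_{\le j}/j$, and Lemma~\ref{lem:shallow} gives \eqref{eqn:onesided}.
\end{proof}

\section{Algorithm}
\label{sec:alg}

In this section, $A$ is unweighted. We begin with the construction of one chamber, which already suffices to compute the first $k$ mosaics.

\subsection{Sweeping a Chamber}

\begin{lemma}
\label{lem:sweep}
Let $\#R\ge D$, and let $\gamma_Q$ be a chamber of $\Arr(R)$ with $\emptyset\ne Q\ne R$ and with $m$ vertices. Given $\On(v)$ and $\On(v)\cap Q$ for every vertex $v$ on the roof, we can compute all vertices and edges of $\gamma_Q$ in time $O(m\log n)$.
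\end{lemma}
\begin{proof}
A face of a simple polytope is determined by the facets that contain it, so we can look up faces in dictionaries. In particular, the edges follow from the vertices. By Lemma~\ref{lem:roof}, every facet contains a given vertex. If the given vertices involve fewer than $D$ elements of $R^+\setminus Q$, then there are no floor vertices and we are done. Otherwise, choose $q$ and $B$ among the elements involved. Order the points of the space $g_B-g_q=1$ by height, breaking ties lexicographically by coordinates. This order is strictly monotone along every straight line.

We visit the vertices in this order, following Seidel \cite{Sei86}. An edge is \emph{open} if exactly one of its endpoints has been visited. When we visit a vertex, we compute the directions of its $D$ edges in constant time, close those that lead to earlier points, and open the others. Every $2$-face has either no or two open edges. If it has two, and the straight lines they span meet in a point later than the current vertex, we call this point a \emph{candidate}. A priority queue holds the unvisited roof vertices and the current candidates. A visit changes $O(1)$ entries and thus takes time $O(\log n)$.

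It remains to show that the earliest point in the queue is the next vertex, $v$. If $v$ is on the roof, then it is in the queue. Otherwise, Theorem~\ref{thm:two} provides two open edges that end at $v$. They span a $2$-face, so $v$ is a candidate. Conversely, a candidate earlier than $v$ would lie on both of its open edges, because neither ends before $v$. It would thus be an unvisited vertex earlier than $v$, which is impossible.
\end{proof}

\begin{theorem}
\label{thm:all}
Let $A$ be unweighted and $k\le n-1$. Given $\Del_1(A)$, the first $k$ mosaics can be computed deterministically in time $O(e_{\le k-1}\log n)$, which is $O((s_1+\dots+s_k)\log n)$.
\end{theorem}
\begin{proof}
The $d$-simplices and the boundary facets of $\Del_1(A)$ give the vertices of $\gamma_\emptyset$. Let $1\le\ell\le k-1$, and suppose we have constructed all chambers of $\Arr(A)$ of depth less than $\ell$. We then know all vertices and edges of depth less than $\ell$, which include those on the roofs of the chambers of depth $\ell$. A vertex $v$ lies on the roof of $\gamma_Q$ exactly if $Q=\In(v)\cup G$ with $\emptyset\ne G\subseteq\On(v)\cap A$. We list the pairs $(v,G)$ with $\depth(v)+\#G=\ell$ and connect them along the roof edges of their chambers. By Lemma~\ref{lem:roof}, the components are the roofs, and we apply Lemma~\ref{lem:sweep} to each. With every vertex $v$ we store its depth and the sum of the sites in $\In(v)$; for a floor vertex, we get these from a roof vertex in constant time. Every vertex we meet has depth less than $k$ and belongs to at most $2^D$ chambers, which gives the time bound.
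\end{proof}

\subsection{Labels and Refinement}

To skip orders, we construct chambers in arrangements of samples. There we need to know the true depths, so we \emph{label} each vertex $v$ with the set $\In(v)$. We store subsets of $A$ as binary tries over the indices of the sites, with cardinalities at the nodes, and we use a dictionary to share equal subtries. Equal sets then have the same root. Adding or removing a site, or intersecting with an initial segment of the indices, takes time $O(\log^2n)$ and preserves the old set. We can list a symmetric difference in time $O(\log n)$ per element, by descending only where the subtries differ.

\begin{lemma}
\label{lem:labels}
Let $R\subseteq R'\subseteq A$ with $\#R\ge D$, and let $\gamma=\gamma_Q$ be a chamber of $\Arr(R)$ with $m$ vertices.
\begin{enumerate}
\item[(a)] If $\emptyset\ne Q\ne R$, we can compute the labeled vertices of $\gamma$ from those on its roof.
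\item[(b)] We can compute the labeled vertices of $\Arr(R')$ that lie in $\gamma$ from the labeled vertices of $\gamma$. This also holds for weighted sites.
\end{enumerate}
The time is $mt\plog$ if $R$ is a good $t$-sample and, in (b), $R'$ is a good $(t/2)$-sample.
\end{lemma}
\begin{proof}
(a) Construct $\gamma$ by Lemma~\ref{lem:sweep}, and fix a vertex $v_0$ on the roof. For $b\in A\setminus R$, the hyperplane $H_b$ contains no vertex of $\gamma$. Let $U_b$ be the set of vertices it separates from $v_0$. The vertices of a polytope in an open half-space induce a connected graph. If $U_b\ne\emptyset$, then $H_b$ meets the roof by Lemma~\ref{lem:roof}, so $U_b$ contains a roof vertex. We find the roof vertices in all $U_b$ by comparing their labels with that of $v_0$, and we complete each non-empty $U_b$ by graph search. By Lemma~\ref{lem:sample}(b), $\sum_b\#U_b\le m\rho t$. The label of a floor vertex $v$ arises from that of $v_0$ by adding $\On(v_0)\cap Q$ and switching the sites $b$ with $v\in U_b$.

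(b) Triangulate $\gamma$ by recursively coning from one vertex of each face. This uses at most one simplex per flag, so at most $D!\,m$ in total. For a simplex with vertices $v_0,\dots,v_D$, let $K$ be the union of the sets $\On(v_\ell)$ and $\In(v_\ell)\mathbin\triangle\In(v_0)$. For $a\notin K$, the function $g_a$ has constant non-zero sign on the simplex. We have $\#K=O(\rho t)$ by Lemma~\ref{lem:sample}(b), and $\#(K\cap R')=O(\rho)$ by \eqref{eqn:good2}. For every $D$ elements of $K\cap(R')^+$, we test whether their hyperplanes meet in the simplex. If they do, we get the label of this vertex from that of $v_0$ by checking the sites in $K$.
\end{proof}

\subsection{A Single Order}

Let $k\le n/2$ and $j=\max\{k-d,0\}$, so that $e_j\le s_k$ and $2j<n-d$. We have no bound in terms of $s_k$ on the part of the arrangement deeper than $k$, so the algorithm must stay out of it. A chamber of a $t$-sample extends over at most about $\rho t$ depths. We therefore use a $t$-sample until we are within a constant times $\rho t$ of depth $j$, and then we halve $t$.

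Assume $j\ge8\rho$. Write $r_i=\rho\,2^i$, and let $h\ge1$ be the integer with $4r_h\le j<8r_h$. Set $R_0=A$ and obtain $R_{i+1}$ by keeping each site of $R_i$ with probability $1/2$, so that $R_i$ is a $2^i$-sample. Index the sites such that every $R_i$ is an initial segment. For $i\ge1$, call a chamber of $\Arr(R_i)$ \emph{admissible} if it has a roof vertex with depth in $[j-8r_i,j-r_i]$. For $i=0$, call $\gamma_Q$ admissible if $j-4\rho<\#Q<k$. Round $i$ of Algorithm~\ref{alg:single} maintains a set of labeled vertices of $\Arr(R_i)$, which we call \emph{known}.

\begin{algorithm}[ht]
\caption{finds the vertices of $\Arr(A)$ with depth in $[j,k-1]$.}
\label{alg:single}
\begin{algorithmic}
\State Compute $\Del_1(R_h)$; label the vertices of $\gamma_\emptyset$ in $\Arr(R_h)$ and declare them known
\For{$i=h,h-1,\dots,0$}
  \ForAll{$\gamma_Q$ in $\Arr(R_i)$ with $\emptyset\ne Q\ne R_i$ and a known roof vertex, by increasing $\#Q$,}
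    \If{all roof vertices of $\gamma_Q$ are known and $\gamma_Q$ is admissible}
      \State Construct $\gamma_Q$ and declare its vertices known \Comment{Lemma~\ref{lem:labels}(a)}
    \EndIf
  \EndFor
  \If{$i\ge1$}
    \State Find the vertices of $\Arr(R_{i-1})$ in the chambers just constructed \Comment{Lemma~\ref{lem:labels}(b)}
    \State Make them the known vertices of the next round
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

To run the inner loop, we register each known vertex $v$ under the sets $Q=(\In(v)\cap R_i)\cup G$ with $\emptyset\ne G\subseteq\On(v)\cap A$. The floor vertices of $\gamma_Q$ register only under larger sets, so each $Q$ is examined once. The edges of $\gamma_Q$ at $v$ correspond to the $d$-element subsets of $\On(v)$, and those on the roof to the subsets that meet $Q$. Since the roof is connected, all its vertices are known if and only if every roof edge at a registered vertex occurs at two registered vertices. This bookkeeping takes time $\plog$ per known vertex.

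\begin{lemma}
\label{lem:progress}
Suppose all $R_i$ are good. For $0\le i<h$, round $i$ starts with all vertices of $\Arr(R_i)$ with depth in $[j-6r_i,j-4r_i]$ known. Round $0$ ends with all vertices of $\Arr(A)$ with depth in $[j,k-1]$ known.
\end{lemma}
\begin{proof}
Let $1\le i\le h$ and $r=r_i$, and assume the first claim for $i$ if $i<h$. To prove it for $i-1$, it suffices to show that round $i$ constructs every chamber $\gamma_Q$ that contains a point with depth in $[j-3r,j-2r]$. Since $4r\le j\le n/2$, Lemma~\ref{lem:sample}(a) implies $\emptyset\ne Q\ne R_i$.

Call a chamber $\gamma_P$ \emph{needed} if $\emptyset\ne P\subseteq Q$ and, in case $i<h$, it contains a point of depth greater than $j-4r$. Then $\gamma_Q$ is needed. By Lemma~\ref{lem:sample}(a), the depth on a needed chamber is at most $j-r$. It exceeds $j-5r$ if $i<h$, by Lemma~\ref{lem:sample}(b), and it is at least $0>j-8r$ if $i=h$. So needed chambers are admissible.

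We show by induction on $\#P$ that they are constructed. Let $v$ be a vertex on the roof of a needed chamber $\gamma_P$. It is a floor vertex of $\gamma_{P'}$, with $P'=\In(v)\cap R_i\subsetneq P$. If $i=h$, then either $P'=\emptyset$ and $v$ is known from the start, or $\gamma_{P'}$ is needed. If $i<h$, then either $\depth(v)\le j-4r$ and $v$ is known from the start, or $\depth(v)>j-4r\ge4r$, in which case $P'\ne\emptyset$ and $\gamma_{P'}$ is needed. In all cases, $v$ is known by the time we examine $P$, so $\gamma_P$ is constructed.

In round $0$, the roof vertices of $\gamma_Q$ have depth in $[\#Q-D,\#Q-1]$. If $\gamma_Q$ is admissible, then each of them either has depth in $[j-6\rho,j-4\rho]$ or is a floor vertex of an admissible chamber of smaller depth. By induction, all admissible chambers are constructed, and their floor vertices include all vertices with depth in $[j,k-1]$.
\end{proof}

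\begin{theorem}
\label{thm:main}
Let $A$ be a set of $n$ unweighted points in general position in $\R^d$, and let $1\le k\le n/2$. There is a Las Vegas algorithm for $\Del_k(A)$ that makes at most one call to an algorithm for first-order Delaunay mosaics and otherwise takes expected time
\[
  s_k\cdot2^{O(\sqrt{\log k\,\log\log n})}\,\plog .
\]
The call is made on a random subset $R\subseteq A$ that contains each point independently with probability $O((\log n)/k)$, and the expected size of $\Del_1(R)$ is $O(s_k\log n)$.
\end{theorem}
\begin{proof}
If $j<8\rho$, we take $R=A$ and use Theorem~\ref{thm:all}. This suffices because Lemma~\ref{lem:shallow} gives $e_{\le k-1}\le e_{\le j}+s_k=O(s_k\log n)$. Otherwise, we run Algorithm~\ref{alg:single}, with $R=R_h$. We first bound the time spent when all samples are good.

\topic{The first labels}
The vertices of $\gamma_\emptyset$ in $\Arr(R)$ have depth at most $r_h\le j$. By Lemma~\ref{lem:shallow}, their number, $m$, satisfies
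\[
  \Ex[m]=O(1+2^{-hD}e_{\le j})=O(1+2^{-hd}\rho\,e_j),
\]
which proves the claim about the size of $\Del_1(R)$. To label these vertices, it suffices to find, for each $b\in A\setminus R$, one vertex with $g_b<0$. Graph search then finds all others, and the labels are built in total time $mr_h\plog$.

Let $q$ be a site of $R$ nearest to $b$. The point $y=(b,f_q(b))$ lies on the facet $\gamma_\emptyset\cap H_q$ and has $g_b(y)<0$, so we find a suitable vertex by scanning this facet. The set $\In(y)$ consists of the sites in the open ball with center $b$ and radius $\|b-q\|$, so this ball contains at most $r_h$ sites. This has two consequences. First, $q$ is among the $r_h+D$ nearest neighbors of $b$ in $A$. These neighbors can be computed for all sites in time $O(n\log n+nr_h)$ \cite{CK95}, and $nr_h\le nj=O(e_j)$ by Lemma~\ref{lem:shallow}. Second, only $O(r_h)$ sites $b$ use the same $q$. To see this, cover $\R^d$ by $O(1)$ cones with apex $q$ and angular diameter less than $\pi/3$. In each cone, the ball of the farthest such $b$ contains all the others. The scans therefore take time $O(mr_h)$, and the expected time for the first labels is $e_j\plog$.

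\topic{The rounds}
For $i\ge1$, the vertices of an admissible chamber have depth in $[j-9r_i,j]$, by Lemma~\ref{lem:sample}(b). Let $N_i$ be the number of finite vertices of $\Arr(R_i)$ in this range. Applying \eqref{eqn:onesided} with $t=\min\{9r_i,j\}$, we get
\[
  \Ex[N_i]\le2^{-iD}\cdot\beta(n,j)\cdot9r_i\,e_j .
\]
By Lemma~\ref{lem:labels}, constructing and refining the chambers in round $i$ takes time $N_i2^i\plog$, and this also pays for registering the vertices so found. Since $D\ge2$, the expectation is at most $\beta(n,k)\,e_j$. The chambers constructed in round $0$ have their vertices at depths in $[j-6\rho,k-1]$. By \eqref{eqn:onesided}, at most $6\rho\,\beta(n,j)\,e_j+s_k$ of these vertices are finite, and each costs time $\plog$. Summing over the $O(\log n)$ rounds gives the claimed bound. By Lemma~\ref{lem:progress}, we end up with the endpoints of all edges in Proposition~\ref{prop:dual}. We identify an edge by its $d$ sites and its set $\In$, and match its endpoints in a dictionary.

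\topic{Verification}
Whether or not the samples are good, every known vertex is a true vertex with the correct label. The $d$-cells of $\Del_k(A)$ are connected through shared facets. The result is therefore complete if we have found at least one $d$-cell, and both endpoints of the edge dual to each facet of each $d$-cell found. If this test fails, or $\#R<D$, or some site has no site of $R$ among its computed neighbors, then we construct the mosaic by brute force. This happens only if a sample is not good, and it adds $O(1)$ to the expected time.
\end{proof}

We now substitute published algorithms for the one call. For $m$ points whose first-order mosaic has size $f$, the following running times are known, besides $O(m\log m)$ in the plane:
\begin{itemize}
\item $O(f\log^2m)$ for $d=3$ \cite{CSY97}, and $O(f\log^3m)$ for $d=4$ \cite{AR96};
\item $O(f\log m\log\Delta)$ for every $d$, in which the \emph{spread} $\Delta\le2^{O(m)}$ is the ratio of the largest to the smallest distance between two points; for larger spread, the factor $\log m$ becomes $\log m+\log\log\Delta$ \cite{MS14};
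\item $O(m^{2-2/(\lceil d/2\rceil+1)}\log^{O(1)}m+f\log m)$ for every $d$ \cite{Mat93,Sei86}.
\end{itemize}

\begin{corollary}
\label{cor:total}
For unweighted $A$ and $k\le n/2$, the mosaic $\Del_k(A)$ can be computed in total expected time
\[
  \beta(n,k)\,s_k+(n/k)^{2-2/(\lceil d/2\rceil+1)}\,\plog .
\]
It can be computed in total expected time $s_k\,n^{o(1)}$ if $d\le4$, or $A$ has spread at most $2^{n^{o(1)}}$, or $k\ge n^{1/(d+1)}$.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{thm:main} with the listed algorithms, noting that the spread of $R$ is at most that of $A$. If $k\ge n^{1/(d+1)}$, then $(n/k)^2\le nk^{d-1}=O(s_k)$ by Lemma~\ref{lem:shallow}.
\end{proof}

\section{Weighted Points}
\label{sec:weights}

With weights, \eqref{eqn:tangent} can fail, and a hyperplane can enter a chamber without touching its roof. We can then no longer complete a chamber from its roof, but we can still refine chambers. Refining those near a level is the strategy of \cite{AdBMS98,CCZ24,Ram99}. Inequality \eqref{eqn:twosided} lets us analyze it in terms of the output.

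\begin{theorem}
\label{thm:weighted}
Let $A$ be a set of $n$ arbitrarily weighted points in general position in $\R^d$, let $1\le k\le n-1$, and set $\kappa=\min\{k,n-k\}$. There is a Las Vegas algorithm, with no black box, that computes $\Del_k(A)$ in expected time
\[
  \beta(n,\kappa)\,\bigl(s_k+n^{\lceil d/2\rceil}\kappa^{\lfloor d/2\rfloor}\bigr).
\]
If $\kappa=n^{1-o(1)}$, this is $s_k\,n^{o(1)}$.
\end{theorem}
\begin{proof}
Replacing every $f_a$ by $-f_a$ gives another set of weighted points and exchanges the vertices and edges for order $k$ with those for order $n-k$. So assume $k\le n/2$. Define $j$, $r_i$, and $R_i$ as before, but now let $h$ be the largest integer with $r_h\le n$. Suppose all samples are good. Then $D<\#R_h=O(\log n)$, so we can compute all labeled vertices of $\Arr(R_h)$ by brute force in time $n\plog$.

For $i=h,\dots,1$, we select the chambers of $\Arr(R_i)$ whose vertices are all known and include one with depth in $[j-r_i,k+r_i]$. To find them, we register each known vertex with all its chambers and test whether every edge occurs twice. We refine the selected chambers by Lemma~\ref{lem:labels}(b) to get the known vertices of $\Arr(R_{i-1})$. Every chamber that contains a point with depth in $[j,k-1]$ is selected. Indeed, for $i<h$ it lies in a chamber of $\Arr(R_{i+1})$ with the same property, so its vertices are known by induction, and their depths are in the required range by Lemma~\ref{lem:sample}(b). In the end, all vertices of $\Arr(A)$ with depth in $[j,k-1]$ are known. We verify the result as in the proof of Theorem~\ref{thm:main}.

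Set $t=3r_i$. The vertices of the selected chambers have depth in $[j-t,j+t]$, so the expected time for round $i$ is at most
\[
  2^{-id}\,(e_{j-t}+\dots+e_{j+t})\,\plog .
\]
We use the bound $e_{\le\ell}=O(n^{\lceil d/2\rceil}\ell^{\lfloor d/2\rfloor+1})$, for $\ell\ge1$, of Clarkson and Shor \cite{CS89}. If $t\le j$, it combines with \eqref{eqn:twosided} to give the claimed time. If $t>j$, then the sum is at most $e_{\le2t}$, and the time is $n^{\lceil d/2\rceil}\plog$ because $\lfloor d/2\rfloor+1\le d$. There are $O(\log n)$ rounds. The last statement holds because $s_k\ge e_j=\Omega(k^d)$, by Lemma~\ref{lem:shallow}.
\end{proof}

In particular, the almost linear bounds of Corollary~\ref{cor:total} extend from $k\le n/2$ to $k\le(1-\varepsilon)n$, for every fixed $\varepsilon>0$.

\section{Discussion}
\label{sec:disc}

We have reduced the construction of one higher-order Delaunay mosaic to that of one first-order mosaic, at a cost that is almost linear in the output. The case $k=1$ is the black box itself, and any faster first-order algorithm improves Corollary~\ref{cor:total} accordingly. We have not implemented the algorithms. Two questions remain.

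\topic{The overhead}
The factor $\beta(n,k)$ is polylogarithmic in $n$ when $k$ is, but our bound is larger for general $k$. The only source of this loss is the iteration of \eqref{eqn:rec}. If \eqref{eqn:onesided} holds with a polylogarithmic factor, then Algorithm~\ref{alg:single} runs unchanged in expected time $s_k\plog$, apart from its one call. We do not know whether it does.

\topic{Hidden points}
The proof of Theorem~\ref{thm:all} uses only the existence of vectors as in \eqref{eqn:tangent}, so it also applies to weighted points that all appear in $\Del_1(A)$. For arbitrary weights and small $k$, and for orders close to $n$ with or without weights, the additive term in Theorem~\ref{thm:weighted} can be much larger than $s_k$. We do not know whether these cases also reduce to first-order mosaics in almost linear time.

\end{document}
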